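\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]

\newcommand{\ch}{\mathcal H}
\newcommand{\cd}{\mathcal D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\M}{\mathbf M}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\rmd}{\mathrm d}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{{\sf On Rigging Inner Product and Master Constraint Direct Integral
Decomposition beyond Abelian Constraint Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\sf
The physical inner product of a first class constrained system can be
obtained by averaging over the gauge group, or from the direct integral
decomposition (DID) of a Master Constraint. Han and Thiemann showed that the
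two agree if the constraints commute, the weight matrix of the Master
Constraint is a c-number, and the spectral measures are sufficiently regular.

We settle the question for every connected Lie group. Whenever the group
average converges absolutely and is not zero, the Master Constraint
reproduces it if and only if the gauge group is amenable and unimodular. No
spectral assumption is needed, and the error is bounded explicitly. The
agreement extends to infinite tensor products of such systems.

We also treat constraints with structure functions that are operator valued
combinations of $N$ clock momenta. If the weight matrix approaches a matrix
of Dirac observables far along the gauge orbits, the Master Constraint gives
the Rigging Inner Product up to an explicit operator valued measure factor.
The approach is measured in a weighted norm whose critical exponent is
$N/2-1$. Below it, an arbitrarily small rank one change of the weight matrix
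can destroy the agreement.
}
\end{abstract}

\tableofcontents

\section{Introduction}

In Dirac's quantization of a gauge system, the first class constraints $C_I$
are represented on a kinematical Hilbert space $\ch_{Kin}$, and physical
states are their common solutions. For noncompact gauge orbits the solutions
are usually not normalizable, so they need a new inner product. Two
constructions are in common use.

The first is Refined Algebraic Quantization (RAQ). Suppose that the
constraints generate a unitary representation $U$ of a Lie group $G$. On a
dense domain $\cd\subset\ch_{Kin}$ one defines the rigging inner product
\begin{equation}\label{eta}
\eta(\psi)[\phi]:=\int_G\rmd_0g\ \la\psi|U(g)|\phi\ra ,\qquad
\rmd_0g:=(\det\mathrm{Ad}_g)^{1/2}\,\rmd g ,
\end{equation}
where $\rmd g$ is the left Haar measure. Giulini and Marolf \cite{GM} proved
that, if the integral converges fast enough and is not identically zero,
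every rigging map is a multiple of it.

The second is the Master Constraint Programme \cite{master,DID}, which is
closely related to Klauder's projection method \cite{Klauder}. One forms
\begin{equation}
\M=\sum_{I,J}C_I^\dagger K^{IJ}C_J
\end{equation}
with a positive weight matrix $K$, and takes the fibre over zero in the direct
integral decomposition (DID) of $\M$. This needs no gauge group, which is why
it was proposed for General Relativity, where the constraints close with
structure functions.

When do the two constructions agree? Han and Thiemann \cite{HT} proved
agreement in a setting with three restrictions:
\begin{itemize}
\item The constraints commute and $K$ is a c-number matrix.
\item There are assumptions on the spectral types, and on the continuity and
differentiability of Radon--Nikodym derivatives. These are hard to verify.
\item For infinitely many constraints, the partial group averages converge
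only along suitably chosen sequences of vectors that depend on the cutoff.
\end{itemize}
Their result supports the derivation of path integrals from a Master
Constraint \cite{link}, and it is the most general comparison theorem that we
know of. Held and Maxfield \cite{HM} recently remarked that the spectral
construction of the inner product extends directly only to Abelian
constraints. Beyond that case there are warnings and case studies. Giulini and
Marolf \cite{GM} noted that RAQ differs from spectral analysis for
non-amenable groups. Dittrich and Thiemann \cite{SL2} found a spectral gap of
$\M$ in $SL(2,\R)$ models and traced it to non-amenability. Rescaling a single
constraint in RAQ was analysed in \cite{LMP}.

The purpose of this paper is to go beyond all three restrictions. The results
are the following.
\begin{enumerate}
\item Let $G$ be any connected Lie group, and let (\ref{eta}) converge
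absolutely and be nonzero. Then $\M$ reproduces (\ref{eta}) if and only if $G$
is amenable and unimodular (Theorems \ref{main} and \ref{nogo}). The
continuity of the fibre inner products at zero is now a conclusion, and it
comes with a sharp rate.
\item For infinite tensor products of amenable unimodular systems, the
agreement holds for fixed vectors and uniformly in the cutoff (Theorem
\ref{infinite}).
\item For a class of constraints with structure functions, equivalently for
operator valued $K$, we compute the inner product defined by $\M$ exactly
(Theorem \ref{SF}). A counterexample shows that the exponent in the
hypothesis cannot be lowered (Theorem \ref{counter}).
\end{enumerate}

The proofs use ideas from two other fields. The mechanism behind the first
result is that of the ratio limit theorems of Avez and Shur for symmetric
random walks on amenable groups \cite{Avez}. Those theorems concern
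convolution powers, which here correspond to $e^{-t\M}$. The DID requires an
estimate on arbitrary spectral sets, and Theorem \ref{main} provides it. For
the third result we use scaling and a splitting into a small and a localized
perturbation, as Bouclet did for low frequency resolvent estimates of scalar
elliptic operators \cite{Bouclet}. Our coefficients are operator valued, may
be nonlocal, and need no smoothness.

The paper has the following plan. In section \ref{s2} we fix the meaning of
the fibre at zero and relate it to group averaging with $\M$. In section
\ref{s3} we prove the three results. In section \ref{s4} we discuss their
consequences and their limits.

\section{Master constraint group averaging and direct integral
decomposition}\label{s2}

All Hilbert spaces are separable. Let $\M\geq0$ be self-adjoint with
projection valued measure $E$, and put
\[
\mu_{\psi,\phi}(B):=\la\psi|E(B)|\phi\ra,\qquad \mu_\psi:=\mu_{\psi,\psi},
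\qquad E_\eps:=E([0,\eps]).
\]
In a direct integral decomposition with measure $\nu$, the fibre inner product
$\la\psi(\lambda)|\phi(\lambda)\ra_\lambda$ is the Radon--Nikodym derivative
$\rmd\mu_{\psi,\phi}/\rmd\nu$. As in \cite{DID,HT}, the fibre at zero is
selected by asking for representatives that are continuous there. We use this
condition in its integrated form.

\begin{Definition}\label{regular}
A dense domain $\cd$ is regular for $\M$, with fibre form $r$, if there is a
locally finite Borel measure $\nu$ on $[0,\infty)$ with
$0\in\mathrm{supp}\,\nu$ and the following property. For all $\psi,\phi\in\cd$
and all sufficiently small $\eps>0$,
\begin{equation}\label{reg}
|\mu_{\psi,\phi}(B)-r(\psi,\phi)\,\nu(B)|\leq\omega_{\psi,\phi}(\eps)\,\nu(B)
\qquad\text{for all Borel sets }B\subset[0,\eps],
\end{equation}
where $\omega_{\psi,\phi}(\eps)\to0$ as $\eps\to0$.
\end{Definition}

Taking $B=[0,\eps]$ shows that $r$ is a positive semi-definite sesquilinear
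form. The DID physical Hilbert space is the completion of $\cd$ modulo the
null vectors of $r$. If zero is an embedded eigenvalue, one treats $\ker\M$
and its orthogonal complement separately \cite{DID}.

Three formulas are used to compute the physical inner product from $\M$ and a
reference vector $\Omega$:
\begin{align}
&\lim_{\eps\to0}\frac{\la\psi|E_\eps|\phi\ra}{\la\Omega|E_\eps|\Omega\ra},
\label{P1}\\
&\lim_{t\to\infty}
\frac{\la\psi|e^{-t\M}|\phi\ra}{\la\Omega|e^{-t\M}|\Omega\ra},\label{P2}\\
&\lim_{\eps\to0}\ \lim_{s\to0^+}
\frac{\int_\R\rmd t\ e^{-s|t|}\la\psi|e^{it(\M-\eps)}|\phi\ra}
{\int_\R\rmd t\ e^{-s|t|}\la\Omega|e^{it(\M-\eps)}|\Omega\ra}.\label{P3}
\end{align}
The last one is the modified group averaging of \cite{HT}, with the
convergence factor used there. The next theorem follows from classical facts.
It shows that no assumption on spectral types is required.

\begin{Theorem}\label{single}
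Let $\cd$ be regular for $\M$, let $\psi,\phi,\Omega\in\cd$ with
$r(\Omega,\Omega)\neq0$, and put $q:=r(\psi,\phi)/r(\Omega,\Omega)$. Then for
small $\eps$
\begin{equation}\label{relative}
|\mu_{\psi,\phi}(B)-q\,\mu_\Omega(B)|\leq\tilde\omega(\eps)\,\mu_\Omega(B)
\qquad\text{for all Borel sets }B\subset[0,\eps],
\end{equation}
where $\tilde\omega(\eps)\to0$. The limits (\ref{P1}), (\ref{P2}) and
(\ref{P3}) all equal $q$. In (\ref{P3}), $\eps$ runs through a set of full
$\mu_\Omega$-measure.
\end{Theorem}

\noindent\textbf{Proof:} For small $\eps$ and $B\subset[0,\eps]$,
Eq.(\ref{reg}) gives $\mu_\Omega(B)\geq\frac12r(\Omega,\Omega)\nu(B)$. Hence
$\mu_\Omega([0,\eps])>0$, and (\ref{relative}) holds with
$\tilde\omega=2(\omega_{\psi,\phi}+|q|\,\omega_{\Omega,\Omega})/r(\Omega,\Omega)$.
This proves the claim for (\ref{P1}). It also shows that on $[0,\eps]$ we have
$\rmd\mu_{\psi,\phi}=h\,\rmd\mu_\Omega$ with $|h-q|\leq\tilde\omega(\eps)$
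almost everywhere.

In (\ref{P2}), the spectral values above $\eps$ contribute $O(e^{-t\eps})$,
while the denominator is at least $e^{-t\eps/2}\mu_\Omega([0,\eps/2])$. So all
limit points lie within $\tilde\omega(\eps)$ of $q$, for every small $\eps$.

The numerator of (\ref{P3}) is the Poisson integral
$\int\rmd\mu_{\psi,\phi}(\lambda)\,2s/(s^2+(\lambda-\eps)^2)$, and likewise for
the denominator. The relative Fatou theorem \cite{Doob} says that the ratio of
the Poisson integrals of a complex measure $\mu'$ and a finite positive measure
$\mu$ tends to $\rmd\mu'/\rmd\mu$ at $\mu$-almost every point. Thus the inner
limit is $h(\eps)$ for $\mu_\Omega$-almost every small $\eps$, and
$h(\eps)\to q$ outside a null set.\\
$\Box$

\medskip
The Abelian setting of \cite{HT} is a special case of Definition
\ref{regular}. Let the constraints commute. Suppose that their joint spectral
measures are $\rho_{\psi,\phi}(\vec x)\,\rmd\mu(\vec x)$, with
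$0\in\mathrm{supp}\,\mu$ and $\rho_{\psi,\phi}$ continuous at the origin. The
ellipsoids $K^{IJ}x_Ix_J\leq\eps$ shrink to the origin. So (\ref{reg}) holds
with $r(\psi,\phi)=\rho_{\psi,\phi}(0)$, where $\nu$ is the image of $\mu$ under
$\vec x\mapsto K^{IJ}x_Ix_J$. Non-Abelian constraints have no joint spectral
measure, and a different argument is needed.

\section{The consistency between group averaging with non-Abelian constraints
and the master constraint}\label{s3}

\subsection{A finite number of constraints forming a Lie algebra}

Let $G$ be a connected Lie group and $X_1,\dots,X_N$ a basis of its Lie
algebra. Let $U$ be a strongly continuous unitary representation on
$\ch_{Kin}$, with $U(\exp sX_I)=e^{isC_I}$. The matrix $K$ is real, symmetric
and positive definite. By a change of basis we take $K^{IJ}=\delta^{IJ}$, and we
define $\M$ by the closed quadratic form $\sum_I\|C_I\psi\|^2$. We write $|g|$
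for the distance from $g$ to the identity in the left invariant metric that
makes the $X_I$ orthonormal.

A dense domain $\cd$ is called \emph{integrable} if (\ref{eta}) converges
absolutely for all $\psi,\phi\in\cd$. The group is unimodular if and only if
all the numbers
\[
a_I:=\tfrac12\,\mathrm{tr}\,\mathrm{ad}X_I
\]
vanish, and then $\rmd_0g=\rmd g$. It is amenable if and only if its quotient
by the solvable radical is compact. We use two known facts.
\begin{itemize}
\item[(F1)] \cite{Nelson} The operator $\sum_IC_I^2$ is essentially
self-adjoint on the smooth vectors, so its closure is $\M$. For unimodular $G$
there are strictly positive smooth functions $p_t\in L^1(G)\cap L^2(G)$, $t>0$,
with $\int\rmd g\,p_t=1$, $p_t(g^{-1})=p_t(g)$ and $p_s*p_t=p_{s+t}$, such that
in every unitary representation
\[
e^{-t\M}=\int_G\rmd g\ p_t(g)\,U(g).
\]
\item[(F2)] \cite{BC} Convolution with a strictly positive symmetric
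probability density has norm one on $L^2(G)$ if and only if $G$ is amenable.
\end{itemize}
We also need the elementary inequality
\begin{equation}\label{lip}
\|U(g)\xi-\xi\|\leq|g|\,\|\M^{1/2}\xi\|,\qquad\xi\in\mathrm{Dom}(\M^{1/2}).
\end{equation}
To see it, take a smooth vector $\xi$ and a path $g(s)$ with
$g^{-1}\dot g=\sum_Iv^IX_I$. Then
$\|\frac{\rmd}{\rmd s}U(g(s))\xi\|=\|\sum_Iv^IC_I\xi\|\leq|v|\,\|\M^{1/2}\xi\|$.
Integrate over $s$ and take the infimum over paths. By (F1) the smooth vectors
are a core for $\M^{1/2}$, which gives the general case.

\begin{Theorem}\label{main}
Let $G$ be unimodular. There is a locally finite measure $\nu$ on $[0,\infty)$,
independent of the representation, with the following property. For every $U$,
every integrable domain $\cd$, all $\psi,\phi\in\cd$, all $\eps>0$ and all Borel
sets $B\subset[0,\eps]$,
\begin{equation}\label{bound}
\big|\mu_{\psi,\phi}(B)-\eta(\psi)[\phi]\,\nu(B)\big|\ \leq\
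\nu(B)\int_G\rmd g\ |\la\psi|U(g)|\phi\ra|\,
\min\Big(2,\frac{\eps|g|^2}{2}\Big).
\end{equation}
Moreover $0\in\mathrm{supp}\,\nu$ if and only if $G$ is amenable.

Hence, if $G$ is amenable and unimodular, every integrable domain is regular for
$\M$, and its fibre form is the rigging inner product, whatever the matrix $K$.
The limits (\ref{P1})--(\ref{P3}) then equal
$\eta(\psi)[\phi]/\eta(\Omega)[\Omega]$ for every $\Omega\in\cd$ with
$\eta(\Omega)[\Omega]\neq0$.
\end{Theorem}

\noindent\textbf{Proof:} On $L^2(G)$ consider the unitary operators
\[
(\Lambda(g)f)(x)=f(g^{-1}x),\qquad(\Lambda'(g)f)(x)=f(xg),\qquad
(Jf)(x)=f(x^{-1}).
\]
The last two are unitary because $G$ is unimodular. They satisfy
$J\Lambda'(g)J=\Lambda(g)$. Let $L$ be the master constraint of the
representation $\Lambda$, and $F$ its projection valued measure. By (F1),
$e^{-tL}f=p_t*f$, so all functions of $L$ commute with $\Lambda'$. For bounded
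Borel sets $B$ define
\[
\xi_B:=e^{L}F(B)\,p_1,\qquad
\nu(B):=\|\xi_B\|^2=\int_Be^{2\lambda}\,\la p_1|F(\rmd\lambda)|p_1\ra .
\]

\noindent i. \emph{Transfer to the regular representation.}
Put $c(g):=\la\psi|U(g)|\phi\ra$. Since $c\in L^1(G)$, the operator
$T:=\int\rmd g\,c(g)\Lambda'(g)$ is bounded, and it commutes with $F$. The
symmetry of $p_1$ and the substitution $x\to x^{-1}$ give, for $t\geq0$,
\[
\la p_1|\Lambda'(g)e^{-tL}|p_1\ra=\int_G\rmd x\ p_1(x)\,p_{t+1}(xg)
=(p_1*p_{t+1})(g)=p_{t+2}(g).
\]
Multiply by $c(g)$, integrate over $G$, and apply (F1) to $U$:
\[
\int e^{-t\lambda}\,\la p_1|T\,F(\rmd\lambda)|p_1\ra
=\la\psi|e^{-(t+2)\M}|\phi\ra
=\int e^{-t\lambda}\,e^{-2\lambda}\,\rmd\mu_{\psi,\phi}(\lambda).
\]
A finite complex measure on $[0,\infty)$ is determined by its Laplace transform.
Thus $\rmd\mu_{\psi,\phi}=e^{2\lambda}\la p_1|T\,F(\rmd\lambda)|p_1\ra$, that is,
\begin{equation}\label{transfer}
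\mu_{\psi,\phi}(B)=\la\xi_B|T|\xi_B\ra
=\int_G\rmd g\ c(g)\,\la\xi_B|\Lambda'(g)|\xi_B\ra .
\end{equation}

\noindent ii. \emph{The vectors $\xi_B$ are almost invariant.}
Real linear combinations of the functions $e^{-t\lambda}$, $t\geq0$, are dense
in the real $L^2$ space of any finite measure on $[0,\infty)$. Therefore
$\xi_B$ lies in the closed real span of the functions $e^{-tL}p_1=p_{t+1}$. So
$\xi_B$ is real valued and $J\xi_B=\xi_B$. It follows that
$\la\xi_B|\Lambda'(g)|\xi_B\ra=\la\xi_B|\Lambda(g)|\xi_B\ra$, and that this
number is real. For $B\subset[0,\eps]$ we have
$\|L^{1/2}\xi_B\|^2\leq\eps\,\nu(B)$. Applying (\ref{lip}) to $\Lambda$ gives
\[
0\ \leq\ \nu(B)-\la\xi_B|\Lambda'(g)|\xi_B\ra
=\tfrac12\|\Lambda(g)\xi_B-\xi_B\|^2
\ \leq\ \nu(B)\min\Big(2,\frac{\eps|g|^2}{2}\Big).
\]
Inserting this into (\ref{transfer}) proves (\ref{bound}). The integral in
(\ref{bound}) tends to zero with $\eps$ by dominated convergence.

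\medskip
\noindent iii. \emph{The support of $\nu$.}
Suppose $\nu(B)=0$, so that $F(B)p_1=0$. Right convolution with $f\in C_c(G)$ is
an integral of right translations, and so commutes with $F(B)$. Hence
\[
F(B)e^{-L}f=F(B)(p_1*f)=(F(B)p_1)*f=0 .
\]
The vectors $e^{-L}f$ are dense, so $F(B)=0$. Conversely, $F(B)=0$ implies
$\nu(B)=0$. Thus $\mathrm{supp}\,\nu$ is the spectrum of $L$. It contains zero
if and only if $\|e^{-L}\|=1$, which by (F2) means that $G$ is amenable. The
remaining claims follow from Definition \ref{regular} and Theorem
\ref{single}.\\
$\Box$

\medskip
If $|g|^2c(g)$ is integrable, Eq.(\ref{bound}) says that for $\nu$-almost every
$\lambda$
\[
\big|\la\psi(\lambda)|\phi(\lambda)\ra_\lambda-\eta(\psi)[\phi]\big|
\leq\frac\lambda2\int_G\rmd g\ |g|^2\,|c(g)| .
\]
For $G=\R$ the fibre inner product is $\int\rmd t\,c(t)\cos(\sqrt\lambda\,t)$.
A Gaussian $c$ then shows that neither the power of $\lambda$ nor the constant
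can be improved.

We turn to the converse. As usual in RAQ, let the integrable domain $\cd$ be
invariant under the $C_I$. We have
\[
\la\psi|U(g\exp sX_I)|\phi\ra-\la\psi|U(g)|\phi\ra
=i\int_0^s\rmd s'\ \la\psi|U(g\exp s'X_I)|C_I\phi\ra .
\]
Translating the argument of a function on the right by $\exp sX_I$ multiplies
its $\rmd_0g$-integral by $e^{sa_I}$. Integrating the identity over $G$
therefore yields
\begin{equation}\label{dirac}
\eta(\psi)[C_I\phi]=-ia_I\,\eta(\psi)[\phi].
\end{equation}
This is the Dirac condition in the form required by RAQ \cite{GM}. For
unimodular groups it is the usual one.

\begin{Theorem}\label{nogo}
Let $G$ be any connected Lie group, and $\cd$ an integrable domain that is
invariant under the constraints. Let $f_n\geq0$ be bounded Borel functions such
that
\[
Q(\psi,\phi):=\lim_{n\to\infty}\la\psi|f_n(\M)|\phi\ra
\]
exists on $\cd$ and is not identically zero. If
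$Q(\psi,C_I\phi)=-ia_IQ(\psi,\phi)$ for all $I,\psi,\phi$, then $G$ is amenable
and unimodular. In particular this holds if $Q$ is a multiple of the rigging
inner product.
\end{Theorem}

\noindent\textbf{Proof:} The domain $\cd$ is invariant under
$\M=\sum_IC_I^2$. Let $\lambda_0\geq0$ be the bottom of the spectrum of $\M$.
Since $Q$ is positive semi-definite and not zero, there is $\psi\in\cd$ with
$Q(\psi,\psi)>0$. On the spectrum we have
$\lambda f_n(\lambda)\geq\lambda_0f_n(\lambda)$. Therefore
\begin{equation}\label{ineq}
\lambda_0\,Q(\psi,\psi)\ \leq\ Q(\psi,\M\psi)=-\sum_Ia_I^2\ Q(\psi,\psi).
\end{equation}
This forces $\lambda_0=0$ and $a_I=0$ for all $I$. So $G$ is unimodular, and
Theorem \ref{main} applies. By (\ref{bound}), each $\mu_\phi$ with $\phi\in\cd$
is absolutely continuous with respect to $\nu$. Since $\cd$ is dense, the
spectrum of $\M$ lies in $\mathrm{supp}\,\nu$. Hence
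$0\in\mathrm{supp}\,\nu$, and $G$ is amenable.\\
$\Box$

\medskip
The functions $f_n$ are arbitrary, and the inequality in (\ref{ineq}) survives
iterated limits. So the theorem covers (\ref{P1})--(\ref{P3}), any other
normalization, and the subtraction of the spectral gap proposed in
\cite{DID,SL2}.

The two theorems decide the comparison from the Lie algebra alone. There is
agreement for nilpotent groups, compact groups, the Euclidean groups and the
Poincar\'e group in $1+1$ dimensions. There is no agreement for $SL(2,\R)$ or
the de Sitter groups. There is none either for the triangular subgroup of
$SL(2,\R)$ studied in \cite{LM}, which is amenable but not unimodular. Neither
case is empty: for every $G$, the domain $C_c^\infty(G)\subset L^2(G)$ is
integrable and invariant, and $\eta\neq0$ on it.

\subsection{An infinite number of non-Abelian constraints}

With infinitely many constraints there is in general no Haar measure. As in
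\cite{HT}, one averages over finitely many of them and then removes the cutoff.
We do this on an infinite tensor product.

For each $n\in\N$ let $G_n$ be an amenable unimodular connected Lie group,
represented on $\ch_n$, with an integrable domain $\cd_n$ and a master
constraint $\M_n$. Let $\Omega_n\in\cd_n$ be a unit vector with nonzero rigging
norm. Let $\ch_{Kin}$ be the infinite tensor product of the $\ch_n$ based on
$\Omega:=\otimes_n\Omega_n$. Let $\cd$ be the span of the vectors
$\otimes_n\psi_n$ with $\psi_n\in\cd_n$ and $\psi_n=\Omega_n$ for all but
finitely many $n$. We require
\begin{equation}\label{sum}
\sum_n\la\Omega_n|\min(\M_n,1)|\Omega_n\ra<\infty .
\end{equation}
This can always be arranged by scaling down the weight matrices.

The $\M_n$ commute, and in the state $\Omega$ they are independent nonnegative
random variables. By (\ref{sum}) their sum converges almost surely. The same is
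true in every product state of $\cd$, because only finitely many factors change.
Thus for every $W\subset\N$, finite or not, the joint spectral calculus defines
a self-adjoint operator $\M_W:=\sum_{n\in W}\M_n$. We denote its spectral
measures by $\mu^W_{\psi,\phi}$. The full master constraint is $\M:=\M_\N$.

Fix $\psi,\phi\in\cd$, and a finite set $W_0$ outside which all their factors
are $\Omega_n$. For finite $W\supset W_0$ let $\eta_W$ be the group average over
$G_W:=\prod_{n\in W}G_n$. By Fubini's theorem the ratio
\begin{equation}\label{partial}
q(\psi,\phi):=\frac{\eta_W(\psi)[\phi]}{\eta_W(\Omega)[\Omega]}
\end{equation}
does not depend on $W$. The group $G_{W_0}$ is amenable and unimodular, and
$\M_{W_0}$ is a master constraint for it. So by Theorems \ref{main} and
\ref{single}, the estimate (\ref{relative}) holds for $\M_{W_0}$, with this $q$
and some function $\tilde\omega$.

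Now let $W\supset W_0$ be arbitrary, and put
$\sigma:=\mu_\Omega^{W\setminus W_0}$. The product structure gives
\[
\mu^W_{\psi,\phi}(B)=\int\rmd\sigma(s)\
\mu^{W_0}_{\psi,\phi}\big((B-s)\cap[0,\infty)\big),
\]
and the same formula holds for $\mu^W_\Omega$. The measure $\sigma$ lives on
$[0,\infty)$. Hence $B\subset[0,\eps]$ implies
$(B-s)\cap[0,\infty)\subset[0,\eps]$, and (\ref{relative}) passes from $W_0$ to
$W$ with the same $\tilde\omega$.

It remains to check that zero lies in the support of $\mu^W_\Omega$. Given
$\eps>0$, choose a finite $W_1$ with
$\mu_\Omega^{\N\setminus W_1}([0,\eps/2])\geq1/2$. Then
\[
\mu^W_\Omega([0,\eps])\ \geq\ \mu^\N_\Omega([0,\eps])\ \geq\
\tfrac12\,\mu^{W_1}_\Omega([0,\eps/2])\ >\ 0 .
\]
The three steps use $\M_W\leq\M$, independence, and Theorem \ref{main} for
$G_{W_1}$. We have proved:

\begin{Theorem}\label{infinite}
In the above setting $\cd$ is regular for the full master constraint, with
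$\nu=\mu^\N_\Omega$, and its fibre form is the rigging inner product
(\ref{partial}). For fixed $\psi,\phi\in\cd$,
\[
\lim_{\eps\to0}\ \sup_{W_0\subset W\subset\N}\
\left|\frac{\mu^W_{\psi,\phi}([0,\eps])}{\mu^W_\Omega([0,\eps])}
-q(\psi,\phi)\right|=0 .
\]
\end{Theorem}

In contrast to \cite{HT}, the vectors do not depend on the cutoff, and nothing
is assumed about the spectrum of $\M$. The tensor product structure takes the
place of those assumptions.

\subsection{A finite number of constraints with structure functions}

Abelianization writes first class constraints as $C_I=\sum_JR_I^{\ J}D_J$, where
the $D_J$ are the momenta conjugate to $N$ clock variables $x^J$. We assume that
this holds globally in the quantum theory:
\[
\ch_{Kin}=L^2(\R^N,\fh),\qquad D_J=-i\,\partial/\partial x^J ,
\]
where $\fh$ is a Hilbert space, and $R$ is bounded and boundedly invertible on
$\ch_{Kin}^N$. The entries of $R$ need not commute with each other or with the
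$D_J$, so the $C_I$ in general close with operator valued structure functions.

Let $\cd$ be the space of $\fh$-valued Schwartz functions, and put
$\hat\psi(k):=\int\rmd^Nx\,e^{-ikx}\psi(x)$. The rigging inner product of the
Abelianized constraints is
\begin{equation}\label{abel}
\eta(\psi)[\phi]=\int\rmd^Nt\ \la\psi|e^{it\cdot D}|\phi\ra
=\la\hat\psi(0)|\hat\phi(0)\ra_\fh .
\end{equation}
In \cite{HT} this is compared with a master constraint built from the $D_J$ with
c-number weights. We compare it with the master constraint
$\sum_IC_I^\dagger C_I$ of the original constraints. That is, $\M$ is the
operator of the closed form
\[
\la Du|K|Du\ra,\qquad u\in H^1(\R^N,\fh),\qquad K:=R^\dagger R .
\]
All that we use is that $K$ is self-adjoint on $\ch_{Kin}^N$ and that
$\kappa^{-1}\leq K\leq\kappa$ for some $\kappa$.

Put $\la x\ra:=(1+|x|^2)^{1/2}$ and $\|u\|_b:=\|\la x\ra^bu\|$. Let $\chi_\ell$
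be multiplication by the indicator function of $\{|x|>\ell\}$.

\begin{Definition}\label{asym}
Let $K_\infty$ be an operator on $\fh^N$ with
$\kappa^{-1}\leq K_\infty\leq\kappa$, acting pointwise in $x$, and put
$V:=K-K_\infty$. We say that $K$ approaches $K_\infty$ with exponent $b\geq0$ if
\[
\lim_{\ell\to\infty}\Big(\|V\chi_\ell\|
+\|\la x\ra^{-b}\,V\chi_\ell\,\la x\ra^{b}\|\Big)=0 .
\]
\end{Definition}

The entries of $K_\infty$ commute with the $D_J$, so they are Dirac observables.
The perturbation $V$ need not be small or smooth. If $K$ is multiplication by a
measurable operator valued function with $\|K(x)-K_\infty\|\to0$ as
$|x|\to\infty$, however slowly, the condition holds for every $b$. The exponent
only restricts how nonlocal $K$ is in the clocks. We write
$K_\infty(k):=\sum_{I,J}K_\infty^{IJ}k_Ik_J$, which is an operator on $\fh$.

We need Stein's weighted estimate \cite{Stein}. We include the proof because our
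kernels are operator valued.

\begin{Lemma}\label{stein}
Let $T$ be an operator on $\ch_{Kin}^N$ with $\|T\|\leq a$. Suppose that away
from the diagonal it has a kernel with $\|T(x,y)\|\leq a|x-y|^{-N}$. Then for
$0\leq b<N/2$ we have $\|Tu\|_{-b}\leq c\,a\,\|u\|_{-b}$, where $c$ depends only
on $N$ and $b$.
\end{Lemma}

\noindent\textbf{Proof:} Put $A_0:=\{|x|<1\}$ and
$A_j:=\{2^{j-1}\leq|x|<2^j\}$, and let $T_{ij}:=1_{A_i}T1_{A_j}$. For
$|i-j|\leq1$ we have $\|T_{ij}\|\leq a$. Otherwise $A_i$ and $A_j$ are at least
$2^{\max(i,j)-2}$ apart, and the Schwarz inequality gives
\[
\|T_{ij}\|\leq c\,a\,2^{-N\max(i,j)}|A_i|^{1/2}|A_j|^{1/2}
\leq c\,a\,2^{-N|i-j|/2}.
\]
The weights increase this bound by at most a factor $c\,2^{b|i-j|}$. Since
$b<N/2$, the result is summable over $i-j$. Young's inequality for sequences
finishes the proof.\\
$\Box$

\begin{Theorem}\label{SF}
Suppose that $K$ approaches $K_\infty$ with an exponent $b\geq0$ satisfying
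$N/2-1<b<N/2$. Then for all $\psi,\phi\in\cd$
\begin{equation}\label{Z}
\lim_{\eps\to0}\eps^{-N/2}\la\psi|E_\eps|\phi\ra
=\la\hat\psi(0)|Z|\hat\phi(0)\ra_\fh,\qquad
Z:=\frac1{N(2\pi)^N}\int_{S^{N-1}}\rmd n\ K_\infty(n)^{-N/2}.
\end{equation}
The operator $Z$ is bounded, positive and boundedly invertible. Thus the inner
product (\ref{P1}), for any $\Omega\in\cd$ with $\hat\Omega(0)\neq0$, has the
same null vectors and the same completion as (\ref{abel}).
\end{Theorem}

\noindent\textbf{Proof:} Below, $c$ denotes constants that do not depend on
$\eps$, $t$, $s$ or $\delta$. We write $D^2:=\sum_JD_J^2$ and
$D\cdot v:=\sum_JD_Jv_J$.

\medskip
\noindent i. \emph{A weighted elliptic estimate.}
Let $P$ be the orthogonal projection in $\ch_{Kin}^N$ onto the closure of the
range of $D$. It is the Fourier multiplier $k_Ik_J/|k|^2$. The operators $PKP$
and $PK_\infty P$ are invertible on the range of $P$. Put
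\[
S:=(PKP)^{-1}P,\qquad S_\infty:=(PK_\infty P)^{-1}P .
\]
Then $S_\infty$ is the multiplier $k_IK_\infty(k)^{-1}k_J$, which is homogeneous
of degree zero and smooth for $k\neq0$. Away from the diagonal the kernel of
such a multiplier is $O(|x-y|^{-N})$ (see \cite{SteinBook}, applied to matrix
elements between unit vectors). By Lemma \ref{stein}, $S_\infty$ is bounded for
$\|\cdot\|_{-b}$.

Fix $\ell$ so large that $V\chi_\ell S_\infty$ has norm at most $1/2$, both for
$\|\cdot\|$ and for $\|\cdot\|_{-b}$. Then
$S_1:=S_\infty\sum_{j\geq0}(-V\chi_\ell S_\infty)^j$ is bounded for both norms.
It satisfies $PS_1=S_1$ and $P(K_\infty+V\chi_\ell)S_1=P$. Hence
$PKS_1=P+PV(1-\chi_\ell)S_1$. Applying $S$ gives
\[
S=S_1-SV(1-\chi_\ell)S_1 .
\]
We have $\|\cdot\|_{-b}\leq\|\cdot\|$ and
$\|(1-\chi_\ell)y\|\leq\la\ell\ra^b\|y\|_{-b}$. So $S$ is bounded for
$\|\cdot\|_{-b}$ as well. Since $Du=SPKDu$, we obtain
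\begin{equation}\label{elliptic}
\|Du\|_{-b}\leq c\,\|PKDu\|_{-b},\qquad u\in H^1(\R^N,\fh).
\end{equation}

\noindent ii. \emph{Vectors in the range of $E_\eps$ have locally small
gradients.} Define
\[
A(\eps):=\sup\{\|Du\|_{-b}:\ u=E_\eps u,\ \|u\|\leq1\}.
\]
This is finite, because $\|Du\|^2\leq\kappa\eps$ for such $u$. Take such a $u$
and put $y:=PKDu$. Then $\|y\|^2\leq\kappa\eps$. From $\M u=D\cdot KDu$ we get
$D^2y=D\M u$. The vector $\M u$ lies in the range of $E_\eps$ and has norm at
most $\eps$. So $D^2y$ is square integrable and
$\|D^2y\|_{-b}\leq\eps A(\eps)$. For $t>0$ write
\[
y=e^{-tD^2}y+\int_0^t\rmd s\ e^{-sD^2}D^2y .
\]
The Gaussian kernel of $e^{-sD^2}$ satisfies the hypothesis of Lemma
\ref{stein} uniformly in $s$. So the second term has norm at most
$c\,t\,\eps A(\eps)$ in $\|\cdot\|_{-b}$.

For the first term we have $\|e^{-tD^2}y\|_{-b}\leq c\,t^{-b/2}\|y\|$. Indeed,
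for $|x|>\sqrt t$ the weight is at most $t^{-b/2}$. For $|x|\leq\sqrt t$ we use
$\sup_x\|(e^{-tD^2}y)(x)\|\leq c\,t^{-N/4}\|y\|$, together with
$\int_{|x|\leq\sqrt t}\rmd^Nx\,|x|^{-2b}=c\,t^{N/2-b}$.

Inserting both bounds into (\ref{elliptic}) gives, with some constant $c_1$,
\[
A(\eps)\leq c_1\,t^{-b/2}\eps^{1/2}+c_1\,t\,\eps\,A(\eps).
\]
The choice $t=1/(2c_1\eps)$ yields $A(\eps)\leq c\,\eps^{(1+b)/2}$. By duality,
for every Schwartz function $v$ with values in $\fh^N$,
\begin{equation}\label{key}
\|E_\eps\,D\cdot v\|\leq c\,\eps^{(1+b)/2}\,\|v\|_b .
\end{equation}

\noindent iii. \emph{Smearing along the gauge orbits.}
Put $\alpha:=b+1-N/2>0$. For $\psi\in\cd$ we have
\[
\psi-e^{-tD^2}\psi=D\cdot v_t,\qquad v_t:=\int_0^t\rmd s\ De^{-sD^2}\psi .
\]
Let $h_s$ be the convolution kernel of $e^{-sD^2}$. For $s\geq1$, the inequality
$\la x\ra\leq\sqrt2\,\la x-x'\ra\la x'\ra$ and scaling give
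\[
\|De^{-sD^2}\psi\|_b\leq c\,\|Dh_s\|_b\,\|\la x\ra^b\psi\|_{L^1}
\leq c\,s^{(b-1-N/2)/2}=c\,s^{\alpha/2-1}.
\]
For $s\leq1$ the left side is bounded. Hence $\|v_t\|_b\leq c\,t^{\alpha/2}$ for
$t\geq1$. Now take $t=\delta/\eps$ with $\eps\leq\delta$. By (\ref{key}) the
powers of $\eps$ cancel:
\begin{equation}\label{smear}
\eps^{-N/4}\,\big\|E_\eps\big(\psi-e^{-\delta D^2/\eps}\psi\big)\big\|
\leq c\,\delta^{\alpha/2}.
\end{equation}

\noindent iv. \emph{Scaling.}
Define the unitary $(\Gamma_\eps f)(x):=\eps^{N/4}f(\sqrt\eps\,x)$. Then
$\M_\eps:=\eps^{-1}\Gamma_\eps^{-1}\M\Gamma_\eps$ is the master constraint with
weight $K_\infty+V_\eps$, where $V_\eps:=\Gamma_\eps^{-1}V\Gamma_\eps$. For
every $\ell$,
\[
\|V_\eps f\|\leq\|V\chi_\ell\|\,\|f\|+\|V\|\,\|(1-\chi_{\ell\sqrt\eps})f\| .
\]
So $V_\eps\to0$ strongly. Let $\M_\infty$ be the multiplier $K_\infty(k)$. We
have
\[
(\M_\eps+1)^{-1}-(\M_\infty+1)^{-1}
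=-\big[D(\M_\eps+1)^{-1}\big]^\dagger\,V_\eps\,D(\M_\infty+1)^{-1},
\]
and $\|D(\M_\eps+1)^{-1}\|\leq\sqrt\kappa$. Thus $\M_\eps\to\M_\infty$ in the
strong resolvent sense.

The operator $\M_\infty$ has no eigenvalues. Indeed, $K_\infty(n)$ is strictly
positive and has at most countably many eigenvalues. So on each ray $k=|k|n$, a
given number is an eigenvalue of $K_\infty(k)$ for at most countably many
$|k|$. Under strong resolvent convergence, the spectral projections of a bounded
open interval converge strongly if the end points are not eigenvalues of the
limit \cite{RS}. Comparing $[0,1]$ with $(-1,1)$ and with $(-1,1+\theta)$ for
small $\theta>0$, we get
$\|1_{[0,1]}(\M_\eps)f\|\to\|1_{[0,1]}(\M_\infty)f\|$ for every $f$.

The vector $\eps^{-N/4}\Gamma_\eps^{-1}e^{-\delta D^2/\eps}\psi$ has Fourier
transform $e^{-\delta k^2}\hat\psi(\sqrt\eps\,k)$. This converges in $L^2$ to
$e^{-\delta k^2}\hat\psi(0)$. Since
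$\Gamma_\eps^{-1}E_\eps\Gamma_\eps=1_{[0,1]}(\M_\eps)$, it follows that
\[
\lim_{\eps\to0}\eps^{-N/2}\big\|E_\eps e^{-\delta D^2/\eps}\psi\big\|^2
=\int\frac{\rmd^Nk}{(2\pi)^N}\ e^{-2\delta k^2}\,
\la\hat\psi(0)|1_{[0,1]}(K_\infty(k))|\hat\psi(0)\ra_\fh .
\]
For $m>0$ we have $\int_0^\infty\rmd s\,s^{N-1}1_{[0,1]}(s^2m)=m^{-N/2}/N$. So
as $\delta\to0$ the right side tends to $\la\hat\psi(0)|Z|\hat\psi(0)\ra_\fh$.
Together with (\ref{smear}) this proves (\ref{Z}) for $\psi=\phi$, and
polarization gives the general case. The bounds on $Z$ follow from
$\kappa^{-1}\leq K_\infty(n)\leq\kappa$.\\
$\Box$

\medskip
The operator $Z^{1/2}$ maps the Hilbert space defined by (\ref{Z}) unitarily
onto the one defined by (\ref{abel}). It intertwines every bounded observable on
$\fh$ that commutes with the entries of $K_\infty$. If those entries are
self-adjoint and commute with each other, the $k$-integral above is the volume
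of an ellipsoid, and
\begin{equation}\label{det}
Z=\frac{\mathrm{vol}(S^{N-1})}{N(2\pi)^N}\,(\det K_\infty)^{-1/2}.
\end{equation}
In that case the two normalized inner products coincide precisely when
$\det K_\infty$ is a c-number.

Finally we show that the threshold $N/2-1$ is the true one.

\begin{Theorem}\label{counter}
Let $N\geq3$, $\fh=\mathbb C$ and $0\leq b<N/2-1$. There is $v\in\ch_{Kin}^N$
such that the following holds for every $\gamma>0$. The weight
$K=1+\gamma|v\ra\la v|$ approaches $K_\infty=1$ with exponent $b$. The domain
$\cd$ is regular for $\M$, with fibre form $\overline{\zeta(\psi)}\,\zeta(\phi)$
for a linear functional $\zeta$. There are $\psi\in\cd$ with $\eta(\psi)=0$ and
$\zeta(\psi)\neq0$.
\end{Theorem}

\noindent\textbf{Proof:} Choose $\tau$ with $b<\tau<N/2-1$, and put
\[
\hat v_I(k):=k_I|k|^{\tau-1-N/2}e^{-k^2},\qquad w:=D\cdot v,\qquad
\hat w(k)=|k|^{\tau+1-N/2}e^{-k^2}.
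\]
Then $v_I$ is the convolution of a Gaussian with a multiple of the locally
integrable function $x_I|x|^{-1-\tau-N/2}$. So $v(x)=O(\la x\ra^{-\tau-N/2})$
and $\|v\|_b<\infty$. Both norms in Definition \ref{asym} are at most
$\gamma\|v\|\,\|\chi_\ell v\|_b$, which tends to zero. Moreover
$w\in\ch_{Kin}$ and
\[
\M=D^2+\gamma|w\ra\la w| .
\]

Fix $\psi\in\cd$. For $f,f'\in\{\psi,w\}$, the spectral measure of $D^2$ has the
density
\[
\varrho_{f,f'}(\lambda)=\frac{\lambda^{N/2-1}}{2(2\pi)^N}\int_{S^{N-1}}\rmd n\
\overline{\hat f(\sqrt\lambda\,n)}\,\hat f'(\sqrt\lambda\,n),\qquad\lambda>0 .
\]
With a constant $c_0>0$ we find
\begin{equation}\label{orders}
\varrho_{w,w}=c_0\lambda^\tau e^{-2\lambda},\qquad
\varrho_{w,\psi}=O\big(\lambda^{(\tau+N/2-1)/2}\big),\qquad
\varrho_{\psi,\psi}=O\big(\lambda^{N/2-1}\big).
\end{equation}
Each density is a positive power of $\lambda$ times a Schwartz function of
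$\sqrt\lambda$. Extended by zero, it is therefore H\"older continuous on $\R$.
By the Plemelj--Privalov theorem \cite{Mus}, the Cauchy transforms
$\Phi_{f,f'}(z):=\la f|(D^2-z)^{-1}|f'\ra$ of these densities extend
continuously to the closed upper half plane. We have $\Phi_{w,w}(0)=\|v\|^2$,
and we define
\[
\zeta(\psi):=\Phi_{w,\psi}(0)=\int\frac{\rmd^Nk}{(2\pi)^N}\
\frac{\hat w(k)\,\hat\psi(k)}{|k|^2}.
\]

Solving $(\M-z)u=\psi$ gives the Aronszajn--Krein formula
\[
(\M-z)^{-1}\psi=(D^2-z)^{-1}\big(\psi-\beta(z)w\big),\qquad
\beta(z):=\frac{\gamma\,\Phi_{w,\psi}(z)}{1+\gamma\,\Phi_{w,w}(z)} .
\]
Near $z=0$ the function $\beta$ is continuous up to the real axis. Now
\[
\mathrm{Im}\,\la\psi|(\M-z)^{-1}|\psi\ra
=\mathrm{Im}\,z\ \big\|(D^2-z)^{-1}\big(\psi-\beta(z)w\big)\big\|^2 .
\]
The right side is a combination of Poisson integrals of the densities
(\ref{orders}), and these converge uniformly as $\mathrm{Im}\,z\to0$. By Stone's
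formula, $\mu_\psi$ is absolutely continuous near zero, with density
\[
\varrho_{\psi,\psi}-2\,\mathrm{Re}\big(\beta\,\varrho_{\psi,w}\big)
+|\beta|^2\varrho_{w,w}.
\]
Since $\tau<N/2-1$, the first two terms are $o(\lambda^\tau)$. So (\ref{reg})
holds for $\psi=\phi$ with
\[
r(\psi,\psi)=|\zeta(\psi)|^2,\qquad
\rmd\nu=\frac{\gamma^2}{(1+\gamma\|v\|^2)^2}\,\varrho_{w,w}\,\rmd\lambda ,
\]
and in general by polarization. Finally, let $\psi=D^2\phi$ with
$\hat\phi=e^{-k^2}$. Then $\hat\psi(0)=0$, so $\eta(\psi)=0$, while
$\zeta(\psi)=\la w|\phi\ra>0$.\\
$\Box$

\section{Conclusion and discussion}\label{s4}

For constraints that form a Lie algebra, commutativity is not what makes the
Master Constraint agree with an absolutely convergent group average. The exact
condition is that the gauge group be amenable and unimodular. It can be read off
from the structure constants, and it replaces the spectral assumptions of
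\cite{HT}. For these groups no Abelianization is needed, and the physical inner
product does not depend on the c-number weight matrix.

Theorem \ref{main} also displays the group average as a limit of positive forms.
Positivity for amenable groups is known from Godement's criterion and from
Rieffel induction \cite{positive}. For the de Sitter group, Marolf and Yu
\cite{MY} have recently found both domains on which the average is positive and
states of negative norm. Theorem \ref{nogo} adds that a Master Constraint with
c-number weights cannot reproduce this average even where it is positive.
Subtracting the spectral gap may still give a useful representation of the
observables, as in \cite{SL2}, but it does not give the rigging map.

For structure functions, Theorem \ref{SF} addresses, at the level of inner
products, the question at the end of \cite{HT} about Master Constraints with
phase space dependent weights. If $K_\infty=R_\infty^\dagger R_\infty$ with
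commuting self-adjoint entries of $R_\infty$, the factor (\ref{det}) is
proportional to $|\det R_\infty|^{-1}$. This is the Jacobian between $\delta(C)$
and $\delta(D)$ that appears in the formal path integral argument of \cite{HT}.
Formula (\ref{Z}) extends it to non-commuting entries, and shows that in this
class only the asymptotic value of the weight matters. Theorem \ref{counter}
shows that some condition on $K$ is unavoidable. Two Master Constraints can be
arbitrarily close as quadratic forms, both with a well defined fibre at zero,
and still select different physical states.

Several cases remain open. We have not treated divergent averages over
non-Abelian groups. For structure functions we proved convergence of (\ref{P1}),
but not continuity of the fibre inner products, and we have not decided the
borderline exponent $b=N/2-1$. We also assumed finitely many constraints and a
global Abelianization with bounded, asymptotically constant coefficients. The
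Master Constraint of Loop Quantum Gravity lies outside these hypotheses. Since
the critical exponent grows with $N$, an extension to field theory will probably
have to use the locality of the weight matrix.

\end{document}
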